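\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{High-girth Latin squares via flows on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kwan, Sah, Sawhney and Simkin, conjectured by Linial: Latin squares of any prescribed girth exist for all large orders. The same construction recovers their lower bound of $(e^{-9/4}n-o(n))^{n^2}$ on the number of order-$n$ Latin squares without a $2\times2$ subsquare. The existence proof is self-contained apart from the Chernoff bound, basic network flow theory and K\H onig's edge-coloring theorem.
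\end{abstract}

\section{Introduction}

Let $R$, $C$ and $S$ be disjoint sets of $n$ rows, $n$ columns and $n$ symbols. A \emph{Latin square} of order $n$ is a set of triples in $R\times C\times S$ that covers each pair of vertices from different parts exactly once. Forbidding small substructures in a Latin square is hard mainly because this covering must be exact. We show that the exactness can be supplied by flows in graphs.

\subsection{Girth}
Following Linial~\cite{Lin}, the \emph{girth} of a Latin square is the least $v>3$ such that some $v$ vertices span at least $v-2$ triples. Kwan, Sah, Sawhney and Simkin~\cite[Theorem~1.4]{KSSS} confirmed Linial's conjecture that the girth can be arbitrarily large.

\begin{theorem}\label{thm:girth}
For every $g$ and all sufficiently large $n$, some Latin square of order $n$ has girth greater than $g$.
\end{theorem}

Their proof adapts the iterative absorption argument of~\cite{STS} and adds a tripartite regularity-boosting lemma. Lesgourgues and Postle~\cite{LP} recently gave a second proof, which also yields spreadness and excludes subsquares of every size. It builds on the refined absorption method of Delcourt and Postle~\cite{DP}, and uses omni-absorbers, boosters, regularity boosting and a forbidden submatching theorem. The proof below uses none of these tools. Nor does it use the approximate versions of Theorem~\ref{thm:girth} that follow from~\cite{DPmatch,GJKKL}.

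\subsection{Intercalates}
An \emph{intercalate} is a $2\times2$ Latin subsquare. Measuring the entropy of our construction gives~\cite[Theorem~1.1]{KSSS} as well.

\begin{theorem}\label{thm:count}
There are at least $(e^{-9/4}n-o(n))^{n^2}$ intercalate-free Latin squares of order $n$.
\end{theorem}

Kwan and Pham~\cite{KP} have since determined this number up to a factor $e^{o(n^2)}$. The results of~\cite{KSSS} on upper tails and cuboctahedra rest on different methods and are not treated here.

\subsection{The construction in brief}
We first choose a random \emph{host}, which permits only polylogarithmically many symbols in each cell. After a few deletions the constraints among the permitted triples form a locally tree-like system. A random process, analyzed by multiplying independent probabilities, then fills most of the square. All but a few \emph{special} symbols are completed by perfect matchings, after which the empty cells form a regular bipartite graph.

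Any proper edge-coloring of this graph with the special symbols would finish the square, but we may use only permitted triples. So we group the special symbols into small blocks indexed by the vertices of a hypercube, and permit each of these cells to use the two blocks at the ends of a random hypercube edge. Flows on the hypercube give every block an exactly regular graph, and K\H onig's theorem colors each block.

We have not seen this splitting argument elsewhere, but the other ingredients have clear precedents. Building Latin squares from regular graphs of small degree is the approach of~\cite{KKKMO,JP,Kee} to threshold problems, where the splitting is recursive. Our process is a nibble~\cite{Rod} analyzed on a tree, in the spirit of Spencer~\cite{Spe}. Sparsifying first and finishing from a reserve both appear in~\cite{DPmatch}. Prescribing acceptance probabilities exactly is an idea from online matching~\cite{EFGT,KLSST}. The planted graphs below play the role of Montgomery's robustly matchable graphs~\cite{Mon}.

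\subsection{Outline}
Section~\ref{sec:reduction} deduces Theorem~\ref{thm:girth} from four lemmas, which are proved in Sections~\ref{sec:split}--\ref{sec:host}. Section~\ref{sec:count} proves Theorem~\ref{thm:count}.

\subsection{Notation}
A triple $rcs$ has three \emph{edges}: the \emph{cell} $rc$ and the \emph{pairs} $rs$ and $cs$. Sets of cells are viewed as bipartite graphs on $R\cup C$. We fix $g\ge6$ and let $n\to\infty$; implicit constants may depend on $g$. An event is \emph{very likely} if it has probability $1-n^{-\omega(1)}$. Logarithms are natural.

\section{High girth: reducing to a sparse host}\label{sec:reduction}

For a set $F$ of triples, let $\ex(F)$ be the number of vertices it spans minus $|F|$. A nonempty $F$ is \emph{tight} if $\ex(F)=2$ and \emph{overfull} if $\ex(F)\le1$. A \emph{configuration} is an inclusion-minimal set $F$ of at least two edge-disjoint triples with $\ex(F)\le2$. It is \emph{small} if it has at most $g$ vertices. A Latin square of girth at most $g$ contains a small configuration.

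Two edge-disjoint triples have $\ex\ge3$, so deleting any triple from a configuration leaves a set with $\ex\ge3$. Deleting a triple raises $\ex$ by at most $1$, with equality only if no vertex is lost. Hence \emph{a configuration is tight, and each of its vertices lies in at least two of its triples}. In particular it has at least two symbols and at least four triples.

Set
\[
\lambda=\lceil\log n\rceil,\qquad \mu=2\lambda^6,\qquad D=k\mu/2,\qquad m=2^kD,\qquad \delta=m/n,
\]
where $k$ is the largest integer for which $\delta\le\lambda^{-10g}$. Thus $k=\Theta(\lambda)$, $\delta=\Theta(\lambda^{-10g})$ and $\delta D^g=O(\lambda^{-18})$. Also set
\[
\theta=\delta\lambda^{-8},\qquad \varphi=\delta\lambda^{-10},\qquad \eps=\delta\lambda^{-14},\qquad d=\eps^{-5},\qquad \eta=(\log\log n)^{-3}.
\]
Let $N$ be least with $(1-\eta)^N\le\eps$, and let $M=5gN$. Both are $O((\log\log n)^4)$.

Call $m$ of the symbols \emph{special}. Call the other symbols, and the pairs and triples containing them, \emph{ordinary}. Divide the special symbols into \emph{blocks} of size $D$, identified with the vertices of the $k$-dimensional hypercube $Z$. The edges of $Z$ are called \emph{labels}; there are $m/\mu$ of them.

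\begin{definition}
A \emph{host} consists of the following data.
\begin{itemize}
\item A set $X$ of cells, each with a label. Let $G_z$ be the graph of cells with label $z$.
\item A classification of the cells and ordinary pairs as \emph{main} or \emph{reserved}, the reserved cells being those in $X$. Some reserved edges are marked \emph{flexible}.
\item Three sets of ordinary triples. A \emph{main option} has three main edges. A \emph{spare option} has one main edge and two flexible edges. A \emph{planted triple} has three reserved edges, and its cell is not flexible and carries no other planted triple.
\end{itemize}
The \emph{atoms} are the options, the planted triples and the labeled cells. A triple is \emph{permitted} if it is an atom, or if its symbol lies in a block at an end of its cell's label. A \emph{conflict} is the set of atoms underlying a small configuration of permitted triples, where a triple with a special symbol is represented by its labeled cell.

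The \emph{incidence graph} $\Gamma$ joins each atom to the conflicts containing it and to its edges. Here the only edge of a labeled cell is the cell itself.
\end{definition}

For an ordinary symbol $s$, let $B_s$ be the graph on $\{v\in R\cup C: vs\text{ is reserved}\}$ formed by the cells of the planted triples with symbol $s$. Call a bipartite graph \emph{good} if all its degrees are $(1\pm0.01)\mu$ and every set $A$ of at most half its vertices spans at most $0.4\mu|A|$ edges.

\begin{lemma}\label{lem:host}
There is a random host that has the following properties with probability $1-o(1)$.
\begin{enumerate}
\item[(H1)] Each main edge lies in between $(1-\eps)d$ and $d$ main options, and in at least $d/2$ spare options. Each flexible edge lies in at most $3d/\varphi$ spare options.
\item[(H2)] The graph $\Gamma$ has no cycle of length at most $10N$.
\item[(H3)] Every conflict contains at least two options. Each option lies in $O(d^t)$ conflicts with exactly $t$ other options. If $g=6$, this count is $o(d^t)$ for $t<3$, and each option lies in at most $(1+o(1))d^3$ conflicts with three other main options.
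\item[(H4)] Deleting from $G_z$ any cells that are flexible or carry planted triples leaves a good graph on $R\cup C$ with all degrees $(1+O(\lambda^{-2}))\mu$.
\item[(H5)] Deleting from $B_s$ any vertices $v$ with $vs$ flexible leaves a good graph.
\end{enumerate}
Moreover, any $t$ given triples are all main options with probability at most $((1+o(1))d/n)^t$.
\end{lemma}

\begin{lemma}\label{lem:cover}
In a host satisfying \textup{(H1)--(H3)}, some set of edge-disjoint options covers all main edges and does not include all the options of any conflict.
\end{lemma}

\begin{lemma}\label{lem:factor}
Let $H$ be a good graph and $0<a\le1/2$. Let $f$ be an integer function on its vertices with values $(1\pm0.1)a\mu$ and with the same sum on both sides. Then $H$ has a spanning subgraph with degrees $f$.
\end{lemma}

\begin{lemma}\label{lem:split}
For each label $z$, let $H_z$ be a good graph on $R\cup C$ with all degrees $(1+O(\lambda^{-2}))\mu$. Suppose these graphs are edge-disjoint and their union is $m$-regular. Then each cell of each $H_z$ can be assigned to an end of $z$ so that every block receives a $D$-regular graph on $R\cup C$.
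\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:girth}, given the lemmas]
Take a host satisfying (H1)--(H5), and start with the options given by Lemma~\ref{lem:cover}. An ordinary symbol $s$ is then missing from equally many rows and columns. These are the vertices of $B_s$, apart from some $v$ with $vs$ flexible. By (H5) and Lemma~\ref{lem:factor} with $a=1/\mu$ and $f\equiv1$, they have a perfect matching in $B_s$. Add the corresponding planted triples for every $s$. No cell is filled twice, by the definition of a planted triple.

Each ordinary symbol now occurs once in every row and column, so the empty cells form an $m$-regular graph. They all lie in $X$, and by (H4) the graphs $H_z$ of empty cells with label $z$ satisfy the hypotheses of Lemma~\ref{lem:split}. So each block receives a $D$-regular bipartite graph. By K\H onig's theorem this graph splits into $D$ perfect matchings, which we fill with the $D$ symbols of the block.

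We obtain a Latin square of permitted triples. A small configuration in it would give a conflict all of whose options were chosen in Lemma~\ref{lem:cover}, which is impossible.
\end{proof}

\section{Splitting a regular graph along the hypercube}\label{sec:split}

For a real function $y$ on the edges of an oriented graph, let $\partial y(v)$ be its sum over edges entering $v$ minus its sum over edges leaving $v$. We use two standard facts about flows (see~\cite{Sch}). The first is a form of the max-flow min-cut theorem.
\begin{enumerate}
\item[(F1)] Suppose $\beta$ is a function on the vertices with sum zero, and $|\sum_{v\in A}\beta(v)|\le a\,e(A,A^c)$ for every vertex set $A$, where edges are counted in both directions. Then $\beta=\partial y$ for some $y$ with $\|y\|_\infty\le a$.
\item[(F2)] If $\partial y$ is integral, then each value of $y$ can be rounded up or down to an integer without changing $\partial y$.
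\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Orient $H$ from its first side to its second. Let $\beta=f-a\deg$ on the second side and $\beta=a\deg-f$ on the first. Then $\beta$ sums to zero and $\|\beta\|_\infty\le0.11a\mu$. It suffices to check the condition of (F1) when $A$ has at most half the vertices, and then $e(A,A^c)\ge(0.99-0.8)\mu|A|$. So we obtain $y$ as in (F1). The weights $a+y$ lie in $[0,1]$ and sum to $f(v)$ at each vertex $v$. Round them using (F2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Orient each label $z$ from $z^-$ to $z^+$, and put $h_v(z)=\deg_{H_z}(v)$. We look for the number $f_v(z)$ of cells of $H_z$ at $v$ to be assigned to $z^+$. Block $j$ has degree $D$ at $v$ exactly when
\begin{equation}\label{eq:balance}
\partial f_v(j)=D-\sum_{z:\,z^-=j}h_v(z).
\end{equation}

\step{Step 1: A fractional solution.}
Let $b$ be a function on the blocks with sum zero, and let $b_i$ be obtained by averaging $b$ over the first $i$ coordinates. For a label $z$ in direction $i$, put $\Psi b(z)=\frac12(b_{i-1}(z^+)-b_{i-1}(z^-))$. The labels in direction $i$ contribute $b_{i-1}-b_i$ to $\partial\Psi b$. Since $b_0=b$ and $b_k=0$, we get $\partial\Psi b=b$. The map $\Psi$ is linear, and $\|\Psi b\|_\infty\le\|b\|_\infty$.

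Apply this to $b^v(j)=D-\frac12\sum_{z\ni j}h_v(z)$. This function sums to $2^kD-m=0$, and its values are $O(k\mu\lambda^{-2})=o(\mu)$. So $f_v=h_v/2+\Psi b^v$ satisfies~\eqref{eq:balance} and has values $(1+o(1))\mu/2$. Also $\sum_{r\in R}h_r=\sum_{c\in C}h_c$, so by linearity
\begin{equation}\label{eq:sides}
\sum_{r\in R}f_r=\sum_{c\in C}f_c.
\end{equation}

\step{Step 2: Rounding.}
Enumerate the rows as $r_1,\dots,r_n$. Round each partial sum $f_{r_1}+\dots+f_{r_i}$ using (F2), and replace $f_{r_i}$ by the difference between the $i$th and $(i-1)$th rounded sums. Do the same for the columns, using the same rounding of the common total~\eqref{eq:sides}. The functions $f_v$ are now integral and still satisfy~\eqref{eq:balance} and~\eqref{eq:sides}, and each value has moved by less than $2$.

By Lemma~\ref{lem:factor} with $a=1/2$, each $H_z$ has a subgraph with degree $f_v(z)$ at every $v$. Assign this subgraph to $z^+$ and the rest of $H_z$ to $z^-$.
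\end{proof}

\section{Covering the main edges}\label{sec:cover}

Only options matter in this section. We replace each conflict by the set of its options, which we call a \emph{forbidden set}. Edges and forbidden sets are called \emph{constraints}. Given a set $P$ of options, a constraint $K$ of the option $x$ \emph{blocks $x$ in $P$} if $K$ is an edge of some member of $P\setminus\{x\}$, or $K$ is a forbidden set with $K\setminus\{x\}\subseteq P$. For a main option $x$ and $w\in[0,1]$, put
\[
\Lambda_x(w)=\sum_K(w/d)^{|K|-1},
\]
where $K$ ranges over the forbidden sets that contain $x$ and consist of main options. By (H3), $\Lambda_x(w)=O(1)$.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
\step{Step 1: The process.}
We build sets $\emptyset=P_0\subseteq\dots\subseteq P_N$ of \emph{accepted} main options. In round $i$, a main option $x$ is \emph{free} if it has never been a candidate and is not blocked in $P_{i-1}$. Each free $x$ becomes a \emph{candidate} with probability $\pi_{x,i}$. Let $Q_i$ be the set of these candidates. A candidate is \emph{safe} if it is not blocked in $P_{i-1}\cup Q_i$, and each safe candidate $x$ is accepted with probability $\pi'_{x,i}$. The numbers $\pi_{x,i}$ and $\pi'_{x,i}$ are deterministic, and all the coins are independent and tossed in advance. By construction $P_N$ is edge-disjoint and contains no forbidden set.

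Put $u_i=(1-\eta)^i$ and $\alpha_i=u_{i-1}-u_i=\eta u_{i-1}$. We show by induction on $i$ that we can choose $\pi_{x,i}\le\eps^3$ and $\pi'_{x,i}\le1$ so that, for every main option $x$,
\begin{equation}\label{eq:marginals}
\Pr[x\in Q_i]=(1+\sqrt\eta)\alpha_i/d,\qquad \Pr[x\in P_i\setminus P_{i-1}]=\alpha_i/d.
\end{equation}

\step{Step 2: Choosing the probabilities.}
Fix $x$ and $i\le N$, and write $u=u_{i-1}>\eps$. Let $E$ be the event that all candidacy coins of $x$ before round $i$ fail. Then $x$ is free exactly when $E$ holds and $x$ is not blocked in $P_{i-1}$. We have $\Pr[E]\ge1-N\eps^3\ge1-\eps^2$, so the conditional measure $\Pr'=\Pr[\,\cdot\mid E]$ satisfies $\Pr'\le(1+2\eps^2)\Pr$.

Given $E$, the other options behave, up to and including the choice of $Q_i$, as if $x$ and the forbidden sets containing it were removed from $\Gamma$. In one round information travels distance at most $4$. So the status of an option depends only on coins within distance $4N$ of it in the reduced graph. By (H2), under $\Pr'$ the different constraints of $x$ therefore behave independently, and so do the other members of any one forbidden set containing $x$.

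Let $b_K=\Pr'[K\text{ blocks $x$ in }P_{i-1}]$. Each option lies in $P_{i-1}$ with probability at most $(1-u)/d$. So for an edge $K$, (H1) gives $b_K\le(1+2\eps^2)(1-u)$, whence $1-b_K\ge(1-o(1))u$. For a forbidden set $K$ we have $b_K\le((1+2\eps^2)(1-u)/d)^{|K|-1}$, and $b_K=0$ if $K$ contains a spare option. Therefore
\begin{equation}\label{eq:free}
q_{x,i}:=\Pr[x\text{ is free in round }i]=\Pr[E]\prod_K(1-b_K)\ge(1-o(1))u^3e^{-\Lambda_x(1-u)}.
\end{equation}
Set $\pi_{x,i}=(1+\sqrt\eta)\alpha_i/(dq_{x,i})$. This is $O(\eta/(d\eps^2))$, so it is at most $\eps^3$. Doing this for every $x$ gives the first part of~\eqref{eq:marginals}.

Next let $b'_K$ be the $\Pr'$-probability that $K$ blocks $x$ in $P_{i-1}\cup Q_i$ but not in $P_{i-1}$. Under $\Pr'$, any other option lies in $Q_i$ with probability at most $2\eta u/d$, and in $P_{i-1}\cup Q_i$ with probability at most $2/d$. So $b'_K\le2\eta u$ for an edge, and $b'_K\le\eta|K|(2/d)^{|K|-1}$ for a forbidden set. By independence and (H3),
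\[
\Pr[x\text{ is not safe}\mid x\in Q_i]\le\sum_K\frac{b'_K}{1-b_K}=O(\eta).
\]
Thus $x$ is a safe candidate with probability at least $\alpha_i/d$, and a suitable $\pi'_{x,i}\le1$ gives the second part of~\eqref{eq:marginals}.

\step{Step 3: The leftover edges.}
A main edge lies in at most one accepted option. So by (H1) and~\eqref{eq:marginals}, it is left uncovered with probability at most $1-(1-\eps)(1-u_N)\le2\eps$.

\emph{Tag} each spare option independently with probability $\lambda^2/d$. Let $L$ be the set of tagged spare options whose main edge is uncovered. Each spare option lies in $L$ with probability at most $2\eps\lambda^2/d$, so every option lies in $P_N\cup L$ with probability at most $1/d$. Call a spare option \emph{usable} if it is tagged and no constraint other than its main edge blocks it in $P_N\cup L$.

Fix a main edge $e$. The ball of radius $4N+5$ about $e$ in $\Gamma$ is a tree, which we root at $e$. Spare options, and forbidden sets containing them, took no part in the $N$ rounds. Hence, if $x$ is a grandchild of a spare option $y\ni e$, the event $x\in P_N\cup L$ depends only on the coins and tags at $x$ and below it. These events are thus mutually independent, and independent of the tags of the options $y\ni e$.

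A given $y$ is blocked by one of its flexible edges with probability at most $2(3d/\varphi)(2\eps\lambda^2/d)=o(1)$. It is blocked by no forbidden set with probability at least $\prod_{K\ni y}(1-d^{1-|K|})=\Omega(1)$, by (H3). So the at least $d/2$ spare options at $e$ are usable independently, each with probability $\Omega(\lambda^2/d)$. Very likely, then, every main edge lies in a usable option.

For each uncovered main edge, add one usable option through it to $P_N$. The added options lie in $L$ and have distinct main edges, none covered by $P_N$. Since they are usable, the resulting set is edge-disjoint and contains no forbidden set.
\end{proof}

\section{Constructing the host}\label{sec:host}

We need two simple lemmas. The first explains why a sparse host is tree-like.

\begin{lemma}\label{lem:forest}
Let $W$ be a set of triples with no overfull subset. Join each triple of $W$ to its edges and to the configurations in $W$ that contain it. The resulting graph is a forest.
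\end{lemma}

\begin{proof}
We have $\ex(A\cup B)+\ex(A\cap B)\le\ex(A)+\ex(B)$. So if tight sets $A,B\subseteq W$ share a triple, then $A\cup B$ and $A\cap B$ are tight. By minimality, a configuration having two triples in a tight set is contained in that set. In particular, distinct configurations share at most one triple.

Consider a shortest cycle. Suppose first that it passes only through edges and triples $T_1,\dots,T_\ell$. Then each of $T_2,\dots,T_{\ell-1}$ adds at most one vertex to its predecessors, and $T_\ell$ adds none. So these triples form an overfull set, a contradiction.

Otherwise the cycle passes through a configuration $F$. Let $U$ consist of the triples on the cycle together with the triples of its other configurations. Walking around the cycle shows that $U$ is tight, so $F\subseteq U$. Pick $T\in F$ other than the two neighbors of $F$ on the cycle. A shortest cycle has no chord, so $T$ is not on the cycle, and hence $T$ lies in another configuration $F'$ on it. The path $F,T,F'$ gives a shorter cycle unless our cycle has length $4$. But in that case $F$ and $F'$ share two triples.
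\end{proof}

The second is a version of the disjointness lemma of Erd\H os and Tetali~\cite{ET}.

\begin{lemma}\label{lem:disjoint}
Consider finitely many events, each determined by a specified subset (its \emph{support}) of a family of independent random variables. Suppose their probabilities sum to at most $\nu$. Very likely, any collection of these events that all occur and have disjoint supports has size at most $(1+\lambda^{-1/2})\nu+\lambda^2$.
\end{lemma}

\begin{proof}
Let $j=\lambda^2$. The expected number of ordered $j$-tuples of occurring events with disjoint supports is at most $\nu^j$. If the conclusion fails, there are at least $((1+\lambda^{-1/2})\nu)^j$ such tuples. Apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
A \emph{shadow} is a triple with a labeled cell and a special symbol whose block is within distance $M$ in $Z$ of an end of the label. A \emph{dense set} is an inclusion-minimal overfull set of at most $M$ triples, each a shadow or an ordinary atom, with no two shadows on one cell.

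All factors $n^{o(1)}$ below are at most $\exp((\log\log n)^{O(1)})$, so they remain $n^{o(1)}$ when raised to a power $O(M)$. Examples are the number of shadows on a cell and the number of isomorphism types of dense sets.

\step{Step 1: Labels.}
Define $\delta'$ by $1-\delta'=(1-\delta)(1-\theta)$, so $\delta'=(1+O(\lambda^{-8}))\delta$. Independently give each cell, with probability $\delta'$, a uniformly random label. Let $X_0$ be the set of labeled cells. A cell gets a given label with probability $(\delta'/\delta)\mu/n$, and permits a given special symbol with probability $O(D/n)$.

Call a set of labeled cells \emph{bad} if it is a conflict or is the set of cells of a dense set of shadows. As in Krivelevich's deletion method~\cite{Kri}, erase all labels in a maximal family of disjoint bad sets. Let $X$ be the set of cells that keep their labels. It contains no bad set.

Condition on the label of one cell. Its symbol in a configuration can be chosen in $2D$ ways. A small configuration with $\ell$ further triples has $\ell$ further vertices, including another special symbol. So the expected number of conflicts through the cell is
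\[
\sum_{\ell<g}O\big(D\cdot\delta n^\ell\cdot(D/n)^\ell\big)=O(\delta D^g)=O(\lambda^{-18}).
\]
A dense set with $\ell$ further triples has at most $\ell-1$ further vertices, so dense sets contribute only $n^{-1+o(1)}$.

Apply Lemma~\ref{lem:disjoint} to the bad sets meeting a row or column $v$, and to those meeting $v$ in a cell with label $z$. Very likely, $v$ loses $O(M(\delta n\lambda^{-18}+\lambda^2))=o(\eps n)$ labels in all, and $O(M\lambda^2)$ labels equal to $z$. With the Chernoff bound, very likely
\begin{equation}\label{eq:degrees}
\deg_X(v)=(\delta'+o(\eps))n,\qquad \deg_{G_z}(v)=(1+O(\lambda^{-2}))\mu\qquad\text{for all }v,z.
\end{equation}

\step{Step 2: Edge types and triples.}
Independently make each ordinary pair reserved with probability $\theta$. Make each reserved pair flexible with probability $\varphi/\theta$, and each cell of $X$ flexible with probability $\varphi/\delta'$. Then independently make each ordinary triple whose edges have the appropriate types a main option, a spare option or a planted triple, with respective probabilities
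\[
p_0=\frac{(1-\eps/2)d}{(1-\delta')(1-\theta)n},\qquad p_1=\frac d{\varphi^2n},\qquad p_2=\frac\mu{\delta'\theta n}.
\]
We regard all these coins as tossed in advance, for every edge and triple. Afterwards we only delete atoms, so the last assertion of the lemma holds.

Given~\eqref{eq:degrees}, apply the Chernoff bound first to the types and then to the triples. The following statements are very likely.
\begin{itemize}
\item Each main edge lies in $(1+o(\eps))(1-\delta')(1-\theta)n$ triples with three main edges, and hence in $(1-\eps/2+o(\eps))d$ main options. It lies in $(1+o(1))d$ spare options. Each flexible edge lies in at most $(2+o(1))d/\varphi$ spare options.
\item At each vertex of $G_z$, only $O(\lambda^{-2}\mu)$ cells are flexible or carry a planted triple. Indeed, given typical types, cells carry planted triples independently, each with probability $O(\theta^2np_2)=O(\lambda^{-2})$.
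\item Each vertex of $B_s$ has degree $(1+o(1))\mu$. Only $o(\mu)$ of its edges lead to a vertex $v$ with $vs$ flexible, or are cells carrying a second planted triple.
\end{itemize}
Delete all planted triples that share a cell.

The graph $G_z$ lies in a binomial random bipartite graph with parts of size $n$ and edge probability $(1+o(1))\mu/n$. Given typical types of the pairs, $B_s$ lies in one with parts of size $(1+o(1))\theta n$ and edge probability $\delta'p_2=\mu/(\theta n)$; to see this, use $X_0$ in place of $X$. In either graph, a set $A$ of at most half the vertices spans at most $(1/4+o(1))\mu|A|$ edges in expectation. It spans more than $0.4\mu|A|$ edges with probability $e^{-\Omega(\mu|A|)}$, so by a union bound very likely no such $A$ exists.

Consequently (H1), (H4) and (H5) will hold provided we go on to delete only $o(\eps d)$ options at each main edge and $o(\mu)$ planted triples at each reserved pair.

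\step{Step 3: Removing dense sets.}
Delete every ordinary atom that lies in a dense set. By Step~1, no dense set remains. We claim that with probability $1-o(1)$, no edge loses more than $2M$ atoms.

If an edge $e$ loses more, we can greedily pick dense sets $F_1,F_2,F_3$, each containing an ordinary atom through $e$ that is absent from the earlier sets. Call a triple of $F_i$ \emph{old} if it lies in an earlier set or is a shadow on the cell of an earlier shadow. Given the earlier sets, there are $n^{o(1)}$ possibilities for the set $F^\circ$ of old triples, since two shadows on one cell have blocks within distance $2M+1$.

By minimality of $F_i$, its proper subset $F^\circ$ is empty or has $\ex(F^\circ)\ge2$. In either case $F^\circ$ and $e$ together determine at least $|F^\circ|+2$ vertices of $F_i$. At most $|F_i\setminus F^\circ|-1$ vertices remain to be chosen, while each triple that is not old costs a factor $n^{-1+o(1)}$ in probability. So the expected number of choices of $(e,F_1,F_2,F_3)$ is at most $3n^2\cdot n^{-3+o(1)}$, proving the claim.

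\step{Step 4: No short cycles.}
Suppose $\Gamma$ now has a cycle of length at most $10N$. The cycle and its conflicts involve at most $M$ atoms. The labels of these atoms form a subgraph of $Z$. For each component of this subgraph, pick one symbol from one of its blocks. Replace each labeled cell by the shadow with the symbol picked for the component of its label. Together with the ordinary atoms involved, this gives a set $W$ of triples, which has no overfull subset by Step~3.

Take a configuration underlying a conflict on the cycle. Cells that carry the same special symbol in it have labels in the same component. So its image in $W$ arises by renaming, and possibly identifying, special symbols, and its triples remain distinct. An identification would make the image overfull. Hence the image is again a configuration, and our cycle contradicts Lemma~\ref{lem:forest}. This proves (H2).

\step{Step 5: Counting conflicts.}
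Each role of a triple implies an event determined by the independent variables attached to that triple and its edges. To obtain this event, replace $X$ by $X_0$ and drop the requirement that a main cell lie outside $X$. The probabilities of these events are at most
\[
\text{main: }(1+o(1))\frac dn,\qquad\text{spare: }\frac{3d}n,\qquad\text{planted: }\frac{\theta\mu}n,\qquad\text{special: }O\Big(\frac Dn\Big).
\]
They are independent for triples that share no cell or ordinary pair.

Fix an ordinary triple $T$. Sum the products of these probabilities over all small configurations through $T$, and over all assignments of roles to the other triples in which exactly $t$ are options. There are $O(n^\ell)$ configurations with $\ell$ other triples, and $O(\delta n^\ell)$ of them have a special symbol. Thus each option contributes a factor $O(d)$, and each planted triple a factor $\theta\mu=O(\lambda^{-18})$. The special triples, if there are any, together contribute $O(\delta D^g)=O(\lambda^{-18})$. So the sum is always $O(d^t)$, and the terms in which some other triple is not an option total $O(\lambda^{-18}d^t)$.

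By (H2), distinct conflicts through $T$ share no atom or edge outside $T$. So Lemma~\ref{lem:disjoint} very likely gives the upper bounds in (H3). For the case $g=6$, note that the small configurations are the intercalates, and that $T$ lies in $(n-1)^3$ of them.

Finally, delete every ordinary atom that lies in a conflict in which no other atom is an option. As $X$ contains no conflict, each remaining conflict has at least two options. To bound the loss, note that for $t=0$ the sum above is $O(\theta\mu\lambda^{-18})=o(\eps)$. Indeed, the symbol of $T$ recurs in a planted triple, and a second symbol requires special triples or further planted ones.

Fix an edge $e$, and choose one witnessing conflict for each deleted atom through $e$. By (H2), these conflicts share no atom and no edge other than $e$. Ignoring the requirement on the type of $e$, each of the at most $n$ triples through $e$ is an option with $e$ as a main edge with probability $O(d/n)$. If $e$ is a pair, each is likewise planted with probability at most $\delta'\theta p_2=\mu/n$. By Lemma~\ref{lem:disjoint}, very likely each main edge loses $o(\eps d)$ options and each reserved pair loses $o(\mu)$ planted triples, as required.
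\end{proof}

\section{Counting intercalate-free Latin squares}\label{sec:count}

We write $\Ent$ for Shannon entropy. The integral below also appears in~\cite{KSSS}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take $g=6$, fix a host satisfying (H1)--(H5), and run the process of Section~\ref{sec:cover}. Let $P=P_N$. Let $\tau_x$ be the round in which the main option $x$ is a candidate, or $\infty$ if there is none. Then $(P,\tau)$ determines all the sets $P_i$ and $Q_i$. Given the earlier rounds, the free options join $Q_i$ independently. A coin of bias $\pi$ has entropy at least $\pi(\log(1/\pi)+1-\pi)$, so
\[
\Ent(P,\tau)\ge\sum_{x,i}q_{x,i}\pi_{x,i}\big(\log(1/\pi_{x,i})+1-\eps^3\big).
\]
By (H3), $\Lambda_x(w)\le w^3+o(1)$. So by~\eqref{eq:marginals} and~\eqref{eq:free}, each $x$ contributes at least
\[
\frac1d\sum_i\alpha_i\Big(\log\frac d{\alpha_i}+3\log u_{i-1}-(1-u_{i-1})^3+1-o(1)\Big).
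\]

On the other hand, $\Ent(\tau\mid P)\le\sum_x\Ent(\tau_x\mid\mathbf 1_{x\in P})$. By~\eqref{eq:marginals}, the case $x\in P$ contributes at most $d^{-1}\sum_i\alpha_i\log(1/\alpha_i)$ to the term for $x$. The option $x$ is a rejected candidate in round $i$ with probability $\sqrt\eta\,\alpha_i/d$, and $\alpha_i\ge\eta\eps$. So the case $x\notin P$ contributes $O(\sqrt\eta\log\log n)/d=o(1/d)$.

By (H1) and (H4), there are $(1-O(\delta))dn^2$ main options. Subtracting the two estimates and evaluating a Riemann sum gives
\[
\frac{\Ent(P)}{n^2}\ge\log d+\int_0^1\big(3\log u-(1-u)^3+1\big)\,du-o(1)=\log d-\frac94-o(1).
\]

Let $\mathcal P$ be the family of all sets of at least $(1-\lambda^{-2})n^2$ triples that lie in an intercalate-free Latin square. The proof of Theorem~\ref{thm:girth} shows that $P$ very likely extends to such a square. It leaves $O(\delta n^2)$ cells empty in expectation, so Markov's inequality gives $\Pr[P\notin\mathcal P]=o(1/\lambda)$. Since $P$ takes at most $(n+1)^{n^2}$ values, the event $P\notin\mathcal P$ accounts for only $o(n^2)$ of its entropy. Hence at least $(e^{-9/4-o(1)}d)^{n^2}$ members of $\mathcal P$ consist of main options of our host.

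The random host satisfies (H1)--(H5) with probability $1-o(1)$. By the last assertion of Lemma~\ref{lem:host}, a given member of $\mathcal P$ consists of main options with probability at most $(d/n)^{n^2}e^{o(n^2)}$. Taking expectations, $|\mathcal P|\ge(e^{-9/4-o(1)}n)^{n^2}$. Each Latin square contains only $e^{o(n^2)}$ members of $\mathcal P$, and the theorem follows.
\end{proof}

\end{document}
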